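\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref,esint}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\im}{Im}

\title{A Hasse principle for doubling measures and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measure can be $n$-adic doubling in every base without being doubling. We determine when such local information does lead to a global conclusion. For a finite list of bases, the only obstruction is a common prime factor. Precisely when there is none, every measure that is doubling in each base and at the origin is the conformal welding of a unique Jordan curve, and precisely then doubling along mixed subdivisions implies doubling. For arbitrary sets of bases with uniform constants, we give a necessary and sufficient condition and a sharp threshold: $\eps(\log N)^2$ primes up to $N$ can force doubling, while $o((\log N)^2)$ bases never do. We also prove an arithmetic one-third trick in every dimension, and give applications to reverse H\"older and Muckenhoupt weights, $BMO$, $VMO$ and the Hardy space.
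\end{abstract}

\maketitle

\section{Introduction}

How much does the behavior of a measure on the standard $n$-adic intervals say about its behavior on all intervals? The same question can be asked of Muckenhoupt and reverse H\"older weights, and of the spaces $BMO$, $VMO$ and $H^1$. If translated grids are allowed, the one-third trick gives a complete answer: two dyadic grids suffice on the line, and $d+1$ suffice in $\RR^d$ \cite{Mei}, \cite{Conde}, \cite{LPW}. If only the base may change, the question becomes arithmetic.

Most progress has come in the form of counterexamples. Jones showed that $BMO_2\cap BMO_3\neq BMO$, in unpublished work described by Krantz \cite{Krantz}. Boylan, Mills and Ward \cite{BMW} found a dyadic and triadic doubling measure that is not doubling. This was extended to two primes in \cite{AH} and to two coprime bases in \cite{ATV}. Anderson, Bellah, Markman, Pollard and Zeitlin \cite{ABMPZ} then treated every finite list of bases. They also asked whether a \emph{Hasse principle} holds, with $p$-adic doubling as the condition at the prime $p$ and doubling at the origin as the condition at infinity. Anderson, Phillips, Rudenko and You \cite{APRY} showed that the literal version fails, since a measure can be $n$-adic doubling for all $n$ without being doubling. They also proved that doubling follows if one constant compares all $n$-adic siblings for all $n$. That hypothesis, however, forces a density bounded above and below, so it is far from necessary.

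Here we prove two forms of the Hasse principle and find exactly which sets of bases satisfy them. The first keeps the conclusion, and makes the hypothesis uniform in a way that every doubling measure satisfies. A \emph{set of bases} is a nonempty set $S\subseteq\{2,3,\dots\}$, and an interval is \emph{$S$-adic} if it is $n$-adic for some $n\in S$. We call a measure $\mu$ on $[0,1]$ \emph{$S$-doubling} if for every $\eta>0$ there is a $C_\eta$ such that
\[
\mu(J)\le C_\eta\,\mu(I)\quad\text{whenever $J$ is $S$-adic and $I\subseteq J$ is an interval with } |I|\ge\eta|J|.
\]
For finite $S$, this just says that $\mu$ is $n$-adic doubling for each $n\in S$. We call $S$ \emph{determining} if every $S$-doubling measure is doubling.

The second form keeps the hypotheses of \cite{ABMPZ} and recovers the main geometric consequence of doubling. By the fundamental theorem of conformal welding \cite{Pfluger}, \cite{LV}, a doubling measure $\mu$ on the circle glues two discs into the Riemann sphere. That is, there is a parametrized Jordan curve, unique up to M\"obius maps, whose harmonic measures from the two sides are Lebesgue measure and $\mu$. When such a curve exists we say that $\mu$ is a \emph{welding} (see Section \ref{welding}). A dyadic doubling measure need not be one. We say that $\mu$ is \emph{doubling at $0$} if $\mu([0,r])$ and $\mu([1-r,1])$ are comparable uniformly in $r$.

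Our first contribution is that, for a finite list of bases, both forms have the same single local obstruction. Write $\langle n_1,\dots,n_k\rangle$ for the set of all products $n_1^{e_1}\cdots n_k^{e_k}>1$ with integer exponents $e_i\ge0$.

\begin{thm}\label{hasse theorem}
For bases $n_1,\dots,n_k$, the following are equivalent:
\begin{enumerate}
\item No prime divides all of the $n_i$.
\item The set $\langle n_1,\dots,n_k\rangle$ is determining.
\item Every probability measure that is $n_i$-adic doubling for each $i$, and doubling at $0$, is a welding.
\end{enumerate}
The curve in (3) is conformally removable, and hence unique up to M\"obius maps.
\end{thm}

For the bases $2$ and $3$, statement (2) says that a measure is doubling if halving and trisecting, repeated in any order, always produce pieces of comparable mass. Statement (3) assumes only dyadic and triadic doubling, together with doubling at $0$. It therefore applies to measures that are not doubling, whose curves are not quasicircles.

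Our second contribution is to find how many bases are needed to force doubling.

\begin{thm}\label{threshold theorem}
\leavevmode
\begin{enumerate}
\item No set of bases with $\#(S\cap[1,N])=o((\log N)^2)$ is determining.
\item Let $P$ be any set of primes of positive lower relative density, and let $\eps>0$. Then $P$ is determining, and it has a determining subset $S$ with $\#(S\cap[1,N])\le\eps(\log N)^2$ for all large $N$.
\end{enumerate}
\end{thm}

Part (1) contains the main theorems on measures in \cite{BMW}, \cite{AH}, \cite{ATV} and \cite{ABMPZ}. It also shows that the explicit determining set $\langle2,3\rangle$, which has on the order of $(\log N)^2$ elements up to $N$, has the least possible order of growth.

Behind these results is a covering property. We say that $S$ \emph{covers in dimension $d$} if every cube in $[0,1]^d$ lies in an $S$-adic cube of comparable size. Our third contribution is a one-third trick that uses no translations. Its only obstructions are again local, and its proof rests on Brouwer's fixed point theorem.

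\begin{thm}\label{covering theorem}
The set $\langle n_1,\dots,n_k\rangle$ covers in dimension $d$ if and only if, for any $d$ primes, some $n_i$ is divisible by none of them. For pairwise coprime bases, this happens exactly when $k\ge d+1$.
\end{thm}

The number $d+1$ matches Conde's optimal count of translated dyadic grids \cite{Conde}. Finally, one condition governs all five classes considered in \cite{ABMPZ}.

\begin{thm}\label{application theorem}
Let $S$ be any set of bases and let $1<r<\infty$. Then $S$ is determining if and only if it covers in dimension $1$. This is also equivalent to each of the following statements on $[0,1]$:
\begin{enumerate}
\item $RH_r^S=RH_r$
\item $A_r^S=A_r$
\item $BMO_S=BMO$
\item $H^1_S=H^1$
\item $VMO_S=VMO$.
\end{enumerate}
Here the classes on the left are defined using only $S$-adic intervals, with constants independent of the base (see Section \ref{applications}).
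\end{thm}

The idea of testing $BMO$ on the $p$-adic intervals for all primes at once is due to Krantz \cite{Krantz}, and we claim no priority for that special case. Sources for the techniques are given where they are used.

The plan of the paper is the following. Section \ref{covering} translates covering into Diophantine approximation, and builds one counterexample that serves whenever covering fails. Section \ref{arithmetic} contains the number theory and topology, and proves Theorems \ref{threshold theorem} and \ref{covering theorem}. Section \ref{welding} treats welding and completes the proof of Theorem \ref{hasse theorem}. Section \ref{applications} proves Theorem \ref{application theorem}. The appendix verifies a classical example of a measure that is not a welding.

\section{Covering sets of bases and a universal counterexample}\label{covering}

Throughout, measures are finite, nonzero and without atoms. Intervals and cubes are closed, and cubes have sides parallel to the axes. We write $\ell(I)$ for the side length of a cube, and $\|x\|$ for the distance from $x$ to $\ZZ$.

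\begin{defn}
For $q\in\NN$, a \emph{$q$-cell} is a cube $\prod_{i=1}^d[a_i/q,(a_i+1)/q]\subseteq[0,1]^d$ with $a_i\in\ZZ$. The \emph{$n$-adic cubes} are the $n^m$-cells with $m\ge0$. Thus the $S$-adic cubes are the $q$-cells with $q$ in
\[
S^*=\{n^m: n\in S,\ m\ge0\}.
\]
The set $S$ \emph{covers in dimension $d$ with constant $K$} if every cube $I\subseteq[0,1]^d$ lies in an $S$-adic cube $J$ with $\ell(J)\le K\ell(I)$.
\end{defn}

\begin{defn}
A measure on $[0,1]$ is \emph{doubling} if adjacent intervals of equal length have comparable measure. It is \emph{$n$-adic doubling} if the $n$ children of each $n$-adic interval have comparable measure. In both cases the constant must not depend on the intervals.
\end{defn}

For $0<c<1/2$, we say that $q$ is \emph{$c$-bad} for $x\in[0,1]$ if $|qx-a|<c$ for some integer $0<a<q$. We say that $q$ is \emph{$c$-good} for $x\in[0,1]^d$ if it is $c$-bad for no coordinate of $x$.

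\begin{lemma}\label{criterion}
A set of bases $S$ covers in dimension $d$ if and only if there are constants $c,C,Q_0$ such that, for every $Q>Q_0$ and $x\in[0,1]^d$, some $q\in S^*\cap[Q,CQ]$ is $c$-good for $x$.
\end{lemma}

\begin{proof}
Assume the condition. Let $I$ have center $x$ and side $\ell$, and put $Q=c/(C\ell)$. If $Q\le Q_0$, take $J=[0,1]^d$. Otherwise take a good $q$. Since $q\ell\le c$, no hyperplane $y_i=a/q$ with $0<a<q$ meets $I$. So $I$ lies in a $q$-cell, whose side is at most $C\ell/c$.

Conversely, let $S$ cover with constant $K\ge2$, and let $Q>1$. Choose a cube of side $1/(KQ)$ in $[0,1]^d$ that contains all points of $[0,1]^d$ within sup-distance $1/(2KQ)$ of $x$. It lies in a $q$-cell with $q\in S^*\cap[Q,KQ]$, and this $q$ is $1/(2K)$-good for $x$.
\end{proof}

When covering fails, a one-sided logarithmic bump replaces the reweighting procedure of \cite{BMW} and \cite{AH}.

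\begin{lemma}\label{bump}
Suppose that $S$ does not cover in dimension $1$, and let $H\ge1$ and $0<\rho\le1$. Then there are a continuous function $b:[0,1]\to[0,H+1]$ and adjacent intervals $L,L'$ of equal length such that:
\begin{enumerate}
\item[(a)] for each $S$-adic $J$ there is a constant $c_J$ with $\fint_Je^{|b-c_J|/2}\le4$;
\item[(b)] $\int_0^1(e^{b/2}-1)\le\rho$, and $\fint_Je^{b/2}\le2$ for every interval $J\subseteq[0,1]$ containing $0$ or $1$;
\item[(c)] $b=0$ on $L$, and $b\ge H$ on half of $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n\in S$, put $M=4e^{2H}$, and take $K\ge 2nM/\rho$. There is an interval $I=[x-\delta,x+\delta]\subseteq[0,1]$ such that every $S$-adic interval containing $I$ is longer than $2K\delta$. In particular $2K\delta<1$. The shortest interval $[0,n^{-m}]$ containing $I$ has length at most $2nx$, so $x>K\delta/n$. In the same way $1-x>K\delta/n$. Hence $R=M\delta$ satisfies $R\le\rho$ and $[x-2R,x+2R]\subseteq[0,1]$.

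Define $b(y)=\psi(y-x)$, where
\[
\psi(t)=\min\{\log(t/\delta),\log(R/t)\}\quad\text{for }\delta\le t\le R,
\]
and $\psi(t)=0$ otherwise. With $s=\sqrt{R\delta}$, property (c) holds for $L=[x-s,x]$ and $L'=[x,x+s]$. Also
\[
\int_0^1(e^{b/2}-1)\le\int_0^R\big((R/t)^{1/2}-1\big)\,dt=R.
\]
So $\fint_Je^{b/2}\le2$ whenever $|J|\ge R$. This proves (b), since $b$ vanishes within distance $R$ of $0$ and $1$. It also proves (a) when $J\supseteq I$.

If $J\not\supseteq I$, then either $b=0$ on $J$, or $J\subseteq(x-\delta,1]$. In the latter case $b(y)=\psi(|y-x|)$ on $J$, which is a $1$-Lipschitz function of $\log|y-x|$. Put $D=\max_{y\in J}|y-x|$ and $c_J=\psi(D)$. Then
\[
\fint_Je^{|b-c_J|/2}\le\fint_J\Big(\frac{D}{|y-x|}\Big)^{1/2}dy\le4.
\]
Indeed, the integrand is at most $\sqrt2$ if $\dist(x,J)\ge|J|$. Otherwise $D\le2|J|$ and $\int_J|y-x|^{-1/2}dy\le2\sqrt{2|J|}$.
\end{proof}

\begin{prop}\label{counterexample}
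Suppose that $S$ does not cover in dimension $1$. Then there is a function $f\ge0$ such that
\begin{equation}\label{exp bound}
\inf_{c\in\RR}\fint_Je^{|f-c|/2}\le4\quad\text{for every $S$-adic }J,
\end{equation}
and such that, for every $0<\eps\le1/2$, the measure $e^{\eps f}dx$ is $S$-doubling and doubling at $0$, but is not doubling.
\end{prop}

\begin{proof}
Choose $b_j,L_j,L_j'$ inductively from Lemma \ref{bump}, with parameters satisfying
\[
2^{-j}H_j\ge j+B_j,\quad\text{where }B_j=\sum_{i<j}\|b_i\|_\infty,\qquad\text{and}\qquad\rho_j\le|L_i|\ \text{ for all }i<j.
\]
Put $f=\sum_{j\ge1}2^{-j}b_j$. For fixed $J$, the constants $c_J$ attached to the $b_j$ are bounded in $j$, by (a) and (b). So \eqref{exp bound} follows from (a) by convexity.

Let $w=e^{\eps f}$. By \eqref{exp bound} we have $(\fint_Jw)(\fint_Jw^{-1})\le16$ for $S$-adic $J$. For $I\subseteq J$, the Cauchy--Schwarz inequality gives $|I|^2\le w(I)\int_Jw^{-1}$, so $w(J)\le16(|J|/|I|)^2w(I)$. Thus $w$ is $S$-doubling. By (b) and convexity, both $w([0,r])$ and $w([1-r,1])$ lie between $r$ and $2r$.

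Finally, on $L_j$ convexity gives
\[
w\le e^{\eps B_j}\Big(1+\sum_{i>j}2^{-i}(e^{b_i/2}-1)\Big).
\]
Hence $w(L_j)\le2e^{\eps B_j}|L_j|$, while $w(L_j')\ge\frac12e^{\eps(j+B_j)}|L_j|$ by (c). So $w$ is not doubling.
\end{proof}

\begin{prop}\label{equivalence}
A set of bases is determining if and only if it covers in dimension $1$.
\end{prop}

\begin{proof}
One direction is Proposition \ref{counterexample}. For the other, let $\mu$ be $S$-doubling and let $I_1,I_2$ be adjacent intervals of equal length. Choose an $S$-adic $J\supseteq I_1\cup I_2$ with $|J|\le2K|I_1|$. Then $\mu(I_2)\le\mu(J)\le C_{1/(2K)}\mu(I_1)$.
\end{proof}

\section{Which sets of bases cover: pigeonholing, sieving, and a fixed point}\label{arithmetic}

\subsection{Sparse sets never cover}
Dirichlet's box principle produces a point near which a small number of grids all nearly coincide.

\begin{proof}[Proof of Theorem \ref{threshold theorem}(1)]
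Suppose that $S$ is determining, so that it covers in dimension $1$ with an integer constant $K$. Let $Q=(2K)^j$, and let $q_1,\dots,q_m$ be the elements of $S^*\cap[Q/K,Q]$. Every interval of length $1/Q$ in $[0,1]$ lies in a $q_i$-cell for some $i$.

We claim that $m\ge j$. If not, two of the $Q$ points $(q_1a/Q,\dots,q_ma/Q)$, $0\le a<Q$, lie in the same half-open box of side $1/(2K)$ in $(\RR/\ZZ)^m$. Subtracting gives $x=a/Q$ with $0<a<Q$ and $\|q_ix\|<1/(2K)$ for all $i$. Then the interval of length $1/Q$ centered at $x$ has a multiple of $1/q_i$ in its interior for every $i$, a contradiction.

The ranges $[Q/K,Q]$ are disjoint for different $j$. Thus $\#(S^*\cap[1,N])\ge c(\log N)^2$ for large $N$, with $c>0$. On the other hand, writing $S(t)=\#(S\cap[1,t])$, partial summation gives
\[
\#(S^*\cap[2,N])\le\sum_{n\in S,\ n\le N}\frac{\log N}{\log n}=S(N)+\log N\int_2^N\frac{S(t)}{t(\log t)^2}\,dt.
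\]
The right side is $o((\log N)^2)$ if $S(t)=o((\log t)^2)$.
\end{proof}

\subsection{Most primes are good}
The next lemma combines Schnirelmann's use of the sieve with a standard argument of Vinogradov. We need two classical estimates \cite[Chapters 2 and 3]{MV}. If $r(h)$ is the number of pairs of primes up to $N$ with difference $h\ge1$, then
\begin{equation}\label{sieve}
r(h)=O\Big(\frac{h}{\varphi(h)}\,\frac{N}{(\log N)^2}\Big),\qquad\sum_{h\le N}\Big(\frac{h}{\varphi(h)}\Big)^2=O(N),
\end{equation}
with absolute implied constants.

\begin{lemma}\label{few bad primes}
For every $\eta>0$ there are $c>0$ and $N_0$ such that, for all $N\ge N_0$ and $x\in[0,1]$, at most $\eta N/\log N$ primes $p\le N$ are $c$-bad for $x$.
\end{lemma}

\begin{proof}
Let $B$ be any set of more than $\eta N/\log N$ primes up to $N$, and let $D$ be its set of positive differences. By Cauchy--Schwarz and \eqref{sieve}, for large $N$,
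\[
\#D\ge\binom{\#B}{2}^2\Big/\sum_{h\le N}r(h)^2\ge\kappa N,
\]
where $0<\kappa\le1$ depends only on $\eta$. Put $c=\kappa^2/100$, and suppose that every prime in $B$ is $c$-bad for $x$. Then $\|hx\|<2c$ for all $h\in D$. Two elements of $D$ differ by some $b$ with $1\le b\le2/\kappa$. So $\beta:=|bx-a|<4c$ for some integer $a$.

We claim that
\begin{equation}\label{major arc}
\Big|x-\frac ab\Big|\le\frac{32c}{\kappa N}.
\end{equation}
We may assume that $\beta>0$. As $h\le N$ runs through one residue class modulo $b$, the point $hx$ moves modulo $1$ in equal steps of size $\beta$, over a total distance of at most $\beta N/b$. It passes through the arc $(-2c,2c)$ at most $\beta N/b+2$ times. Each passage contains at most $4c/\beta+1\le8c/\beta$ terms. Summing over the $b$ classes gives
\[
\kappa N\le8cN+16bc/\beta.
\]
Since $8c\le\kappa/2$, this proves \eqref{major arc}.

For large $N$ there is a prime $p\in B$ with $p>b$. Take $0<a'<p$ with $|px-a'|<c$. As $p\nmid a'b$, we have $a'\ne pa/b$. Therefore
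\[
\frac\kappa2\le\frac1b\le\Big|\frac{pa}{b}-a'\Big|\le\frac{32c}{\kappa}+c\le\frac{33\kappa}{100},
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold theorem}(2)]
We construct a random subset of $P$ that almost surely covers in every dimension. By hypothesis and Chebyshev's upper bound, there are $A>1$ and $\delta>0$ such that $P_j=P\cap(2^j/A,2^j]$ has at least $\delta2^j/\log(2^j)$ elements for all large $j$. For each such $j$, draw $m_j=\lceil\eps j/2\rceil$ elements of $P_j$ independently and uniformly. Let $S$ be the set of all primes drawn. For large $N$,
\[
\#(S\cap[1,N])\le\sum_{j\le\log_2(AN)}m_j\le\eps(\log N)^2.
\]

Fix $d$. Choose $\eta$ so small that $\theta=d\eta/\delta$ satisfies $\theta^{\eps/2}\le2^{-d-1}$, and take $c$ from Lemma \ref{few bad primes}. For large $j$ and any $x\in[0,1]^d$, a random element of $P_j$ fails to be $c$-good for $x$ with probability at most $\theta$.

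Let $X_j\subset[0,1]^d$ be a set of $O(2^{jd})$ points that comes within sup-distance $c2^{-j-1}$ of every point of the cube. The probability that some point of $X_j$ has no $c$-good prime among the $m_j$ drawn is $O(2^{jd}\theta^{m_j})=O(2^{-j})$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $j$. A prime $p\le2^j$ that is $c$-good for a point of $X_j$ is $c/2$-good for all points within sup-distance $c2^{-j-1}$ of it. Given a large $Q$, take $j$ with $AQ\le2^j<2AQ$. Lemma \ref{criterion} then shows that $S$ covers in dimension $d$.

The larger set $P$ covers as well. Both sets are determining by Proposition \ref{equivalence}.
\end{proof}

\subsection{Products of a finite list of bases}
The products of a given size are parametrized by a simplex. Those that are bad for one coordinate fall into separated regions, one for each approximating fraction. A similar decomposition of the space of exponents appears in Kadyrov's work on invariant measures \cite{Kadyrov}, where the volumes of the regions are estimated. We use only their topology, in an argument of Knaster--Kuratowski--Mazurkiewicz type.

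\begin{proof}[Proof of Theorem \ref{covering theorem}]
Suppose first that each $n_i$ is divisible by one of the primes $p_1,\dots,p_d$. Then so is each $q\in\langle n_1,\dots,n_k\rangle$, and the point $(1/p_1,\dots,1/p_d)$ is interior to no $q$-cell. A small cube centered there is therefore covered only by $[0,1]^d$, and covering fails.

For the converse, put $C=n_1\cdots n_k$ and $c=1/(2C)$. Fix $Q>1$ and $x\in[0,1]^d$. For $t$ in the simplex $\Delta=\{t\in[0,1]^k:\sum_jt_j=1\}$, define
\[
q(t)=\prod_{j=1}^kn_j^{\lceil t_j\log Q/\log n_j\rceil}\in[Q,CQ].
\]
By Lemma \ref{criterion}, it suffices to show that some $q(t)$ is $c$-good for $x$. Suppose that none is. For a pair $\alpha=(i,r)$, where $1\le i\le d$ and $r\in(0,1)$ is rational, let
\[
E_\alpha=\{t\in\Delta:\ q(t)r\in\ZZ,\ |x_i-r|<c/q(t)\}.
\]
We keep only the finitely many $\alpha$ for which $E_\alpha$ is nonempty. These sets cover $\Delta$.

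\emph{Step 1: the regions for one coordinate are separated.} Use the sup-distance on $\Delta$, and put $\rho=\log2/\log Q$. Suppose that $t\in E_{(i,r)}$ and $t'\in E_{(i,r')}$ are within distance $\rho$. The exponents in $q=q(t)$ and $q'=q(t')$ then differ by at most one. So $q$ and $q'$ have a common multiple $q''\le C\min(q,q')$. Both $r$ and $r'$ are multiples of $1/q''$, and
\[
|r-r'|<\frac{2c}{\min(q,q')}\le\frac1{q''}.
\]
Hence $r=r'$. It follows that, at each point of $\Delta$, at most $d$ of the functions
\[
\phi_\alpha(t)=\max\{0,\,1-2\dist(t,E_\alpha)/\rho\}
\]
are positive.

\emph{Step 2: each region misses a face.} For $\alpha=(i,r)$, choose a prime $p_\alpha$ dividing the reduced denominator of $r$, and let
\[
F_\alpha=\{t\in\Delta:\ t_j=0\text{ whenever }p_\alpha\mid n_j\}.
\]
The prime $p_\alpha$ divides $q(t)$ for $t\in E_\alpha$, but not for $t\in F_\alpha$. So $E_\alpha\cap F_\alpha=\emptyset$. By hypothesis, for each nonempty set $T$ of at most $d$ indices, we can choose a vertex $v_T$ of $\Delta$ that lies in $F_\alpha$ for all $\alpha\in T$.

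\emph{Step 3: a map without fixed points.} For $0\le s<1$, the set $T(t,s)=\{\alpha:\phi_\alpha(t)>s\}$ is nonempty and has at most $d$ elements. Define $\Psi:\Delta\to\Delta$ by
\[
\Psi(t)=\int_0^1v_{T(t,s)}\,ds.
\]
This map is continuous, since $T(t,s)=T(t',s)$ for all $s$ outside a set of measure at most $\sum_\alpha|\phi_\alpha(t)-\phi_\alpha(t')|$. Any $t\in\Delta$ lies in some $E_\alpha$, and then $\alpha\in T(t,s)$ for all $s<1$. As $F_\alpha$ is convex, $\Psi(t)\in F_\alpha$, and so $\Psi(t)\ne t$. This contradicts Brouwer's theorem.
\end{proof}

\section{Welding measures that are doubling in coprime bases}\label{welding}

Let $\mu$ be a probability measure on $\TT=\RR/\ZZ$ with full support, viewed as a periodic measure on $\RR$. Let $h$ be the increasing homeomorphism of $\RR$ with $h(0)=0$ and $|h(I)|=\mu(I)$ for all intervals $I$. Write $e(z)=e^{2\pi iz}$, and let $\DD$ and $\DD^*$ be the inside and outside of the unit circle in the Riemann sphere.

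\begin{defn}
The measure $\mu$ is a \emph{welding} if there are conformal maps $f$ of $\DD$ and $g$ of $\DD^*$ onto the two sides of a Jordan curve $\Gamma$ whose boundary values satisfy
\[
\gamma(x):=f(e(x))=g(e(h(x)))\quad\text{for all }x\in\RR.
\]
The curve $\Gamma$ is \emph{conformally removable} if every homeomorphism of the sphere that is conformal off $\Gamma$ is a M\"obius map.
\end{defn}

We refer to \cite{Bishop} for background. After a M\"obius map, we may assume that $g(z)=z+O(1/z)$ at infinity, and we then call the solution \emph{normalized}. In that case $|f|\le2$ and $|g(z)|\le2|z|$, by the classical estimates for univalent functions \cite[Chapter 1]{Pom}. A solution defines a homeomorphism $G$ of the sphere by
\begin{equation}\label{G def}
G=f\ \text{ on }\overline\DD,\qquad G(re(x))=g(re(h(x)))\ \text{ for }r\ge1.
\end{equation}
Two solutions for the same measure thus differ by a homeomorphism that is conformal off the curve. So removability implies uniqueness.

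Deriving existence from a condition at infinitely many scales around each point is an idea of Lehto \cite{Lehto}, developed further in \cite{AJKS}. Our removability argument follows the usual route through absolute continuity on lines, as in \cite{HK}, \cite{JS} and \cite{KMS}. Both conclusions will come from one square summability estimate, Proposition \ref{square sum}. It requires no bound on a dilatation and no modulus of continuity for $f$ or $g$.

\subsection{Regular intervals}
For $c>0$ and $\beta\ge1$, call an interval $J$ \emph{$(c,\beta)$-regular} if
\[
\mu(I)\ge c\,(|I|/|J|)^\beta\mu(J)\quad\text{for every interval }I\subseteq J.
\]
A subinterval of $J$ of length $\theta|J|$ is then $(c\theta^\beta,\beta)$-regular. We say that a family of intervals has \emph{overlap at most $B$} if, for each $r>0$, no point lies in more than $B$ members whose length is in $[r,2r]$.

\begin{lemma}\label{regular}
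\leavevmode
\begin{enumerate}
\item If $\mu$ is $n$-adic doubling, then all $n$-adic intervals are regular with the same constants. Both this family and its image under $h$ have bounded overlap.
\item Suppose that no prime divides all of $n_1,\dots,n_k$, and that $\mu$ is $n_i$-adic doubling for each $i$ and doubling at $0$. Then there are $c,\beta$ such that every point is the center of arbitrarily short $(c,\beta)$-regular intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a $\kappa\in(0,1/n]$ such that each child carries between $\kappa$ and $1-\kappa$ times the mass of its parent. An interval $I\subseteq J$ contains a descendant of $J$ of length at least $|I|/(2n)$. This gives regularity with $\beta=\log_n(1/\kappa)$ and $c=(2n)^{-\beta}$. The $n$-adic intervals containing a given point form at most two chains, along which both length and mass decay geometrically. This bounds the overlaps.

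(2) Let $x\in(0,1)$. For some $n=n_i$, none of the numbers $n^mx$ is an integer. This is clear if $x$ is irrational. If $x$ is rational, choose a prime dividing its reduced denominator, and a base not divisible by that prime. Since $\|ny\|=n\|y\|$ when $\|y\|<1/(2n)$, we have
\begin{equation}\label{far}
\|n^mx\|\ge\frac1{2n}\quad\text{for infinitely many }m.
\end{equation}
For these $m$, the interval of length $n^{-m-1}$ centered at $x$ lies in an $n$-adic interval of length $n^{-m}$. So it is regular by (1).

For $x=0$, take $J=[-n^{-m},n^{-m}]$ with $n=n_1$. Its two halves are regular and have comparable mass. Every $I\subseteq J$ has at least half of its length in one of them, so $J$ is regular.
\end{proof}

\subsection{A square summability estimate}
For an interval $J$ with center $x_J$, put
\[
z_J=x_J+i|J|,\qquad T(J)=\{s+it:\ \dist(s,J)\le4|J|,\ 0<t\le2|J|\}.
\]
We write $[z,z']$ for a line segment in the plane.

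\begin{lemma}\label{length lemma}
Let $\Phi$ be holomorphic in the upper half-plane. Let $\nu$ be a probability measure on $J$ with $\nu(I)\le A(|I|/|J|)^\alpha$ for all intervals $I$, where $0<\alpha\le1$. Then
\[
\Big(\int\length\Phi([x,z_J])\,d\nu(x)\Big)^2\le C(A,\alpha)\iint_{T(J)}|\Phi'(s+it)|^2\Big(\frac t{|J|}\Big)^{\alpha/2}ds\,dt.
\]
\end{lemma}

\begin{proof}
At the point of $[x,z_J]$ of height $y$, bound $|\Phi'|$ by its mean over the disc of radius $y/2$ about that point. A point $s+it$ in this disc has $|s-x|\le2t$ and $2t/3\le y\le2t$. Integrating in $y$ gives
\[
\length\Phi([x,z_J])\le C\iint_{|s-x|\le2t,\ t\le2|J|}|\Phi'(s+it)|\,\frac{ds\,dt}{t}.
\]
Put $m(s,t)=\nu([s-2t,s+2t])$. The $\nu$-average of the lengths is at most $C\iint_{T(J)}|\Phi'|\,m/t$. We have $m\le A(4t/|J|)^\alpha$ and $\int m(s,t)\,ds=4t$. Hence
\[
\iint_{T(J)}\frac{m^2}{t^2}\Big(\frac t{|J|}\Big)^{-\alpha/2}ds\,dt\le16A\int_0^{2|J|}\Big(\frac t{|J|}\Big)^{\alpha/2}\frac{dt}t\le C(A,\alpha),
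\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $0<\tau\le1/4$, let $J^\tau$ be the closed interval left after removing a piece of length $\tau|J|$ from each end of $J$.

\begin{prop}\label{square sum}
Let $\mathcal F$ be a family of $(c,\beta)$-regular intervals in $[-1,2]$, each of length at most $1$. Suppose that $\mathcal F$ and $h(\mathcal F)$ have overlap at most $B$. Then every normalized solution of the welding problem for $\mu$ satisfies
\[
\sum_{J\in\mathcal F}\big(\diam\gamma(J^\tau)\big)^2\le C(c,\beta,B,\tau).
\]
\end{prop}

\begin{proof}
Put $\tilde f=f\circ e$ on the upper half-plane and $\tilde g=g\circ e$ on the lower half-plane. The map $F=G\circ e:\CC\to\CC$ is continuous and open. It equals $\tilde f$ above the real line, and $F(x+iy)=\tilde g(h(x)+iy)$ below it. For $x\in J\in\mathcal F$, let
\[
\lambda_J(x)=\length\tilde f([x,z_J])+\length\tilde g\big([h(x),\overline{z_{h(J)}}]\big).
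\]

Take $a$ and $b$ in the left and right components of $J\setminus J^\tau$. We form a loop $\Lambda$ as follows. Go from $a$ to $b$ along the two segments through $z_J$. Return along the preimage, under $x+iy\mapsto h(x)+iy$, of the two segments joining $h(b)$ to $h(a)$ through $\overline{z_{h(J)}}$. The loop meets $\RR$ only at $a$ and $b$, and it winds once around $J^\tau$. So $J^\tau$ lies in a bounded component $U$ of $\CC\setminus\Lambda$. Since $F$ is open, the boundary of the compact set $F(\overline U)$ lies in $F(\Lambda)$. Therefore
\[
\diam\gamma(J^\tau)\le\diam F(\Lambda)\le\lambda_J(a)+\lambda_J(b).
\]
Averaging over $a$ and $b$ gives $\diam\gamma(J^\tau)\le\tau^{-1}\fint_J\lambda_J$.

Let $\alpha=1/\beta$. Normalized Lebesgue measure on $J$ satisfies the hypothesis of Lemma \ref{length lemma} with $A=1$. By regularity, its image under $h$ satisfies that hypothesis on $h(J)$ with $A=c^{-\alpha}$. Applying the lemma in each half-plane, we bound $(\diam\gamma(J^\tau))^2$ by a constant times
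\begin{equation}\label{two integrals}
\iint_{T(J)}|\tilde f'(s+it)|^2\Big(\frac t{|J|}\Big)^{\alpha/2}ds\,dt+\iint_{T(h(J))}|\tilde g'(s-it)|^2\Big(\frac t{|h(J)|}\Big)^{\alpha/2}ds\,dt.
\end{equation}

Now fix $s+it$. The members $J\in\mathcal F$ with length in $[r,2r]$ and $s+it\in T(J)$ lie in $[s-10r,s+10r]$. So there are at most $20B$ of them, and there are none if $r<t/4$. Summing over dyadic values of $r$ gives
\[
\sum_{J\in\mathcal F}\mathbf 1_{T(J)}(s+it)\,(t/|J|)^{\alpha/2}\le C(B,\alpha).
\]
The same bound holds for $h(\mathcal F)$. All the sets $T(J)$ and $T(h(J))$ lie in $[-5,6]\times(0,2]$. Thus the sum of \eqref{two integrals} over $\mathcal F$ is at most a constant times the total area of $f(\DD)$ and $g(\{1<|z|\le e^{4\pi}\})$. By the normalization, this area is bounded by an absolute constant.
\end{proof}

\subsection{Existence and removability}

\begin{prop}\label{existence}
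Suppose that every point $x$ is the center of arbitrarily short regular intervals, with constants that may depend on $x$. Then $\mu$ is a welding.
\end{prop}

\begin{proof}
Let $\mu_j$ be the convolution of $\mu$ with a smooth probability density supported in $[-1/j,1/j]$. Then $\mu_j$ has a smooth positive density, so it is doubling, and hence a welding \cite{Pfluger}, \cite{LV}. Let $h_j,f_j,g_j,\gamma_j,G_j$ belong to a normalized solution for $\mu_j$. Note that $h_j\to h$ and $h_j^{-1}\to h^{-1}$ uniformly.

We first show that $(\gamma_j)$ is equicontinuous at each $x\in[0,1]$. Let $c,\beta$ be the constants at $x$, and let $M\in\NN$. Choose intervals $J_1\supset\dots\supset J_M$ centered at $x$, of length at most $1$, such that each $2J_m$ is $(c,\beta)$-regular and
\[
|J_{m+1}|\le|J_m|/4,\qquad\mu(J_{m+1})\le\mu(J_m)/8.
\]
For large $j$, both $\{J_m\}$ and $\{h_j(J_m)\}$ have overlap at most $1$. Also, for large $j$, all translates of $J_m$ by at most $1/j$ lie in $2J_m$. Averaging over these translations gives, for $I\subseteq J_m$,
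\[
\mu_j(I)\ge c\Big(\frac{|I|}{2|J_m|}\Big)^\beta\mu(2J_m)\ge c2^{-\beta}\Big(\frac{|I|}{|J_m|}\Big)^\beta\mu_j(J_m).
\]
So Proposition \ref{square sum} applies to $\mu_j$ with $\tau=1/4$. It gives
\[
M\big(\diam\gamma_j(\tfrac12J_M)\big)^2\le C(c,\beta)
\]
for all large $j$. Since $M$ is arbitrary and each $\gamma_j$ is continuous, equicontinuity follows.

Pass to a subsequence along which $\gamma_j$ converges uniformly. By the maximum principle, $f_j\to f$ uniformly on $\overline\DD$, and $g_j(z)-z\to g(z)-z$ uniformly for $|z|\ge1$. The limits satisfy $f(e(x))=g(e(h(x)))$ and $g(z)=z+O(1/z)$. By Hurwitz's theorem, $g$ is injective on $\DD^*$. The reflection principle then shows that $g$ is constant on no arc of the circle, so the same is true of $f$. In particular $f$ is nonconstant, and hence injective on $\DD$.

It remains to show that the map $G$ defined by \eqref{G def} is a homeomorphism. In the spherical metric it is a uniform limit of the homeomorphisms $G_j$, so it is onto. Its fibers are connected. Indeed, for each $\delta>0$ and all large $j$, the connected set $G_j^{-1}(B(y,\delta))$ lies between $G^{-1}(y)$ and $G^{-1}(B(y,2\delta))$. A point off the unit circle is isolated in its fiber, so it is the whole fiber. Any other fiber is a connected subset of the circle that contains no arc, and so is also a single point. Thus $G$ is a continuous bijection of the sphere.
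\end{proof}

For removability, one base is enough.

\begin{prop}\label{removable}
If $\mu$ is $n$-adic doubling for some $n$, then any welding curve for $\mu$ is conformally removable.
\end{prop}

\begin{proof}
Let $\Phi$ be a homeomorphism of the sphere that is conformal off $\Gamma$. Then $(\Phi\circ f,\Phi\circ g)$ is a second solution for $\mu$. After composing with M\"obius maps, we may assume that both solutions are normalized. Take $\tau=1/(2n)$, and for each $n$-adic $J$ put
\[
\Gamma_J=\gamma(J^\tau),\qquad d_J=\diam\Gamma_J,\qquad d_J'=\diam\Phi(\Gamma_J).
\]
By Lemma \ref{regular}(1) and Proposition \ref{square sum}, both $(d_J)$ and $(d'_J)$ are square summable. Property \eqref{far} holds for every $x$ that is not an $n$-adic endpoint. So all but countably many points of $\Gamma$ lie in infinitely many $\Gamma_J$. In particular, $\Gamma$ has zero area.

Let $\ell_y$ be the horizontal line at height $y$. Then
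\[
\int_\RR\ \sum_{J:\ \Gamma_J\cap\ell_y\ne\emptyset}d_J'\ dy\le\sum_Jd_Jd_J'<\infty.
\]
So the inner sum is finite for almost every $y$. The sets $\Phi(\Gamma_J)$ in any tail of this sum cover $\Phi(\Gamma\cap\ell_y)$, apart from countably many points. Hence $\mathcal H^1(\Phi(\Gamma\cap\ell_y))=0$. For any segment $[z,z']\subset\ell_y$ it follows that
\[
|\Phi(z)-\Phi(z')|\le\mathcal H^1\big(\Phi([z,z'])\big)\le\int_{[z,z']\setminus\Gamma}|\Phi'|.
\]
By the area formula, $\Phi'$ is square integrable on bounded sets. Thus $\Phi$ is locally absolutely continuous on almost every horizontal line, and likewise on almost every vertical line. So $\Phi\in W^{1,2}_{\mathrm{loc}}(\CC)$, with $\bar\partial\Phi=0$ almost everywhere. By Weyl's lemma $\Phi$ is holomorphic, and therefore it is a M\"obius map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse theorem}]
Statements (1) and (2) are equivalent by Proposition \ref{equivalence} and the case $d=1$ of Theorem \ref{covering theorem}. If (1) holds, then Lemma \ref{regular}(2) and Proposition \ref{existence} give (3), and Proposition \ref{removable} gives removability. If a prime divides every $n_i$, then (3) fails by Proposition \ref{oikawa} in the appendix.
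\end{proof}

\begin{rmk}
The equivalence of (1) and (3) holds for infinite sets of bases as well, with no uniformity assumed, because the constants in Proposition \ref{existence} may depend on the point. For every finite list, Theorem \ref{threshold theorem}(1) and Proposition \ref{counterexample} give measures that satisfy the hypotheses in (3) and are not doubling. So (3) is not a consequence of the classical welding theorem.
\end{rmk}

\section{Applications}\label{applications}

We now pass to weights and function classes on $[0,1]$. Each definition below uses only $S$-adic intervals $J$. Allowing all subintervals of $[0,1]$ gives the classical class, which we write without the $S$.

\begin{defn}
Let $1<r<\infty$. A weight $w$ lies in $RH_r^S$ if it is $S$-doubling and $(\fint_Jw^r)^{1/r}\le C\fint_Jw$ for all $S$-adic $J$. It lies in $A_r^S$ if
\[
\sup_J\Big(\fint_Jw\Big)\Big(\fint_Jw^{-1/(r-1)}\Big)^{r-1}<\infty.
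\]
\end{defn}

\begin{defn}
Put $\Omega(f,J)=\fint_J|f-\fint_Jf|$. A function $f$ lies in $BMO_S$ if
\[
\|f\|_{BMO_S}:=\sup_J\Omega(f,J)=\sup_{n\in S}\|f\|_{BMO_n}<\infty.
\]
It lies in $VMO_S$ if, in addition, $\Omega(f,J)\to0$ uniformly over $S$-adic $J$ as $|J|\to0$.
\end{defn}

\begin{defn}
An \emph{atom} on $J$ is a function $a$ supported in $J$ with $\int a=0$ and $|a|\le1/|J|$. The space $H^1_S$ consists of the sums $\sum\lambda_ja_j$, where the $a_j$ are atoms on $S$-adic intervals and $\sum|\lambda_j|<\infty$. Its norm is the infimum of $\sum|\lambda_j|$ over all such representations.
\end{defn}

For finite $S$, these are the intersections of the $n$-adic classes, or their sum in the case of $H^1$.

\begin{proof}[Proof of Theorem \ref{application theorem}]
The first assertion is Proposition \ref{equivalence}. Suppose that $S$ covers. Given an interval $I$, choose an $S$-adic $J\supseteq I$ with $|J|\le K|I|$. Then $\fint_Iu\le K\fint_Ju$ for all $u\ge0$, which gives (2). For an $S$-doubling weight we also have $\fint_Jw\le C\fint_Iw$, which gives (1). Next, $\Omega(f,I)\le2K\Omega(f,J)$ gives (3) and (5). Every atom on $I$ is $K$ times an atom on $J$, which gives (4). The reverse inclusions are immediate, since $RH_r$ weights are doubling.

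Now suppose that $S$ does not cover, and take $f$ from Proposition \ref{counterexample}. If $\eps$ is small in terms of $r$, then \eqref{exp bound} puts $w=e^{\eps f}$ in both $RH_r^S$ and $A_r^S$. This weight is not doubling, so it lies in neither $RH_r$ nor $A_r$. Thus (1) and (2) fail.

By Jensen's inequality, each function $b$ from Lemma \ref{bump} has $\|b\|_{BMO_S}\le6$. So $f$ is a limit of continuous functions in the $BMO_S$ norm, and $f\in VMO_S$. If $f$ were in $BMO$, the John--Nirenberg inequality would make $e^{\eps f}$ doubling for small $\eps$. Thus (3) and (5) fail.

Finally, take $b,L,L'$ from Lemma \ref{bump}, and let $a=(\mathbf 1_{L'}-\mathbf 1_L)/(2|L|)$. This is an atom on $L\cup L'$, and
\[
H/4\le\int ab\le6\|a\|_{H^1_S}.
\]
Since $H$ is arbitrary, the norms of $H^1_S$ and $H^1$ are not equivalent. So (4) fails by the open mapping theorem.
\end{proof}

\begin{rmk}
Bounds that vary with the base reduce to the uniform case. Given numbers $C_n\ge1$, the conditions $\|f\|_{BMO_n}\le C_n$ for $n\in S$ force $f\in BMO$ if and only if one of the sets $S_H=\{n\in S:C_n\le H\}$ covers in dimension $1$. Sufficiency is clear. If none covers, apply Lemma \ref{bump} to $S_H$ with height $H$, for large $H$. This gives $\|b\|_{BMO_n}\le6C_n$ for all $n\in S$, while $\|b\|_{BMO}\ge H/4$. The closed graph theorem then yields a counterexample. In particular the conclusion fails whenever $C_n\to\infty$, however slowly, in line with the examples of \cite{APRY}.
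\end{rmk}

\begin{rmk}
On $\TT$, an arc containing $0$ lies in an arc centered at $0$ of at most twice the length. Let $BMO_\infty$ test only these centered arcs. For any set of primes $P$ as in Theorem \ref{threshold theorem}(2), or for its sparse subset, we obtain
\[
\|f\|_{BMO(\TT)}\simeq\sup_{p\in P\cup\{\infty\}}\|f\|_{BMO_p}.
\]
Here the origin plays the role of the infinite place, as proposed in \cite{ABMPZ}.
\end{rmk}

\begin{rmk}
The first paragraph of the proof works on $[0,1]^d$ whenever $S$ covers in dimension $d$. So all five equalities hold there for the sets of Theorem \ref{covering theorem}, and for the sets of primes constructed in Section \ref{arithmetic}. We do not claim that covering is necessary for these equalities when $d\ge2$.
\end{rmk}

\section{Appendix: A common prime factor obstructs welding}

The following example is essentially due to Oikawa \cite{Oikawa}. We place its singularity at a point shared by all the grids, and include a proof for completeness.

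\begin{prop}\label{oikawa}
Let $p$ be prime. Let $\mu$ be the probability measure whose density is proportional to $1$ on $[0,1/p]$ and to $x-1/p$ on $(1/p,1]$. Then $\mu$ is doubling at $0$ and is $n$-adic doubling for every multiple $n$ of $p$, but it is not a welding.
\end{prop}

\begin{proof}
Put $x_0=1/p$. Every $n$-adic interval other than $[0,1]$ lies on one side of $x_0$, and $\mu$ is doubling on each side. The density is bounded above and below near $0$ and $1$. This proves the first two claims.

There are $A,B>0$ such that, for small $t$, the difference $h(x_0+t)-h(x_0)$ equals $At$ if $t<0$ and $Bt^2$ if $t>0$. Suppose that a normalized solution exists. Each point of a small punctured neighborhood $U$ of $\gamma(x_0)$ has the form $f(e(x_0+z))$ with $\im z\ge0$, or $g(e(h(x_0)+\zeta))$ with $\im\zeta\le0$, where $z$ and $\zeta$ are small and nonzero. Put $v_0=\log(A/B)-2\pi i$. On these two parts of $U$, define
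\[
V_+=\log z-v_0\quad(0\le\arg z\le\pi),\qquad V_-=\tfrac12\log(\zeta/B)-v_0\quad(-\pi\le\arg\zeta\le0).
\]
Both functions take values in the upper half-plane. On the arc of $\Gamma$ where $t>0$ we have $V_+=V_-$, and on the arc where $t<0$ we have $V_+=2V_-$. Hence
\[
W=\exp\big(2\pi i\log V_\pm/\log2\big),
\]
with the principal logarithm, is continuous on $U$. It is holomorphic off $\Gamma$, and $|W|$ is bounded above and below.

Near a point of the first arc, $V_+$ and $V_-$ combine to a local homeomorphism whose inverse is holomorphic off a horizontal line. By Morera's theorem it is conformal. The same holds for $V_+$ and $2V_-$ near the second arc. So $W$ is holomorphic and bounded on $U$, and must have a limit at $\gamma(x_0)$. But $|V_+|\to\infty$ as $t\downarrow0$, so the argument of $W$ increases without bound along the first arc. This is a contradiction.
\end{proof}

\end{document}
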